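\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\kk}{\mathbf{k}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\size}{size}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\id}{id}
\newcommand{\heading}[1]{\vspace{1ex}\par\noindent{\bf\boldmath #1}}

\title{Homotopy groups and Postnikov systems in polynomial time:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\v{C}adek, Kr\v{c}\'al, Matou\v{s}ek, Vok\v{r}\'{\i}nek, and Wagner proved that, for
fixed $k$, the group $\pi_k(Y)$ and the first $k$ Postnikov stages of a $1$-connected
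space $Y$ are computable in polynomial time. Here $Y$ is a finite simplicial complex
or any simplicial set with polynomial-time homology. We give a short proof of the
full result.

The proof rests on one exact sequence. It shows that if the group of a principal
bundle has a single vertex and polynomial-time homology, then the total space has
polynomial-time homology exactly when the base does. Applied to the digits and carries
of binary notation, this also settles the case of $K(\Z,1)$, which previously took a
separate paper.
\end{abstract}

\section{Introduction}

Homotopy groups are easy to define and hard to determine. No algorithm decides
whether a finite complex has a trivial fundamental group, so algorithms for the
higher groups usually take simple connectivity as a promise about the input.

\heading{Computing homotopy groups.}
Under this promise, Brown~\cite{Brown} showed that $\pi_k(Y)$ is computable. The
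theory of effective homology, due to Sergeraert, Rubio, and their
collaborators~\cite{RS}, later gave algorithms that also accept infinite simplicial
sets. With $k$ in the input the problem is \#P-hard~\cite{Anick,hard}, and with $k$ as
a parameter it is W[1]-hard~\cite{Mat}. For constant $k$, \v{C}adek, Kr\v{c}\'al,
Matou\v{s}ek, Vok\v{r}\'{\i}nek, and Wagner proved the following.

\begin{theorem}[\cite{CKMVW}]\label{t:pi}
Fix $k\ge2$. The isomorphism type of $\pi_k(Y)$ can be computed in polynomial time
for $1$-connected finite simplicial complexes $Y$, and more generally for
$1$-connected simplicial sets $Y$ with polynomial-time homology.
\end{theorem}

\heading{Computing Postnikov systems.}
They derived this from a stronger statement, which is the one used in their
applications to homotopy classes and extensions of maps.

\begin{theorem}[\cite{CKMVW}, informal]\label{t:informal}
For $k$ and $Y$ as above, one can construct the first $k$ stages of a Postnikov system
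of $Y$ so that the stages have polynomial-time homology and all the structure maps can
be evaluated in polynomial time.
\end{theorem}

The exact formulation is Theorem~\ref{t:post}. We reprove both theorems, with the same
inputs, the same simplicial models, and the same notion of polynomial-time homology.
As in~\cite{CKMVW}, it is enough that $Y$ be \emph{simple}: connected, with $\pi_1(Y)$
acting trivially on $\pi_i(Y)$ for all $i\ge1$.

\heading{The earlier proof.}
The only proof we know of occupies two papers. Kr\v{c}\'al, Matou\v{s}ek, and
Sergeraert~\cite{KMS} treat the standard model of $K(\Z,1)$. The classical contraction
of this space onto a circle counts down from an integer in unit steps, which takes
exponential time, and they replace it by an intricate discrete vector field. The
paper~\cite{CKMVW} then handles products with unboundedly many factors, twisted
products, the bar construction, a ``twisted division'', and the
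$\overline W$-construction. Most of these steps use the basic perturbation lemma, each
with its own nilpotency estimate.

\heading{Methods.}
We need none of these tools. The proof has three ingredients.
\begin{enumerate}
\item We establish polynomial-time homology \emph{one degree at a time}, in a form
that is visibly preserved by mapping cones (Section~\ref{s:tame}).
\item For a principal bundle, a \emph{single exact sequence} carries this property
from the total space to the base and back (Proposition~\ref{p:bundle}).
\item Lattices with coordinates written in \emph{unary} are easy, since unit steps are
affordable there. An integer written in binary is a short vector of digits modulo a
lattice of carries, and both lattices may be written in unary. So ingredient~2 takes
care of binary integers (Lemma~\ref{l:binary}).
\end{enumerate}
All other Eilenberg--MacLane spaces, and all Postnikov stages, are further instances
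of ingredient~2. Apart from textbook topology and homological algebra, we quote only
the polynomial-time computation of the Smith normal form.

\heading{Sources of the ideas.}
To our knowledge, the proof of Proposition~\ref{p:bundle} and the argument with digits
and carries are new in this setting. The rest is adapted from earlier work.
Section~\ref{s:post} is Brown's construction in the form given in~\cite{CKMVW}, with a
shortened version of the correctness proof found there. Viewing $K(\pi,n+1)$ and
$K(\Z/m,1)$ as base spaces comes from~\cite{Real,CKMVW}. Romero and Rubio~\cite{RR}
obtain effective homology for $K(G,1)$ by comparing resolutions, as we do in
Lemma~\ref{l:unary}. Lemma~\ref{l:fill} combines known devices~\cite{BL,Vok}.

The degreewise notion imitates Wall's finiteness conditions~\cite{Wall}.
Proposition~\ref{p:bundle} is an analog of Serre's theorems on classes of Abelian
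groups~\cite{Serre}, and its proof is a form of dimension shifting. Binary expansions
are also used, differently, in~\cite{KMS}. Our lattice of carries is a truncation of
the presentation $\Z=\Z[t]/(t-2)$, and it resembles the way Clausen and
Scholze~\cite{CS} present $\R$ as a quotient of a ring of integral Laurent series.

\section{Chain complexes with polynomial-time homology}

\subsection{Preliminaries}

\heading{Parameters and codes.}
We use the computational model of~\cite{CKMVW}. Every object is a family indexed by a
parameter $I$, which is encoded by a string and usually suppressed. A \emph{coded set}
is a family of sets whose elements are injectively encoded by strings. A map of coded
sets is \emph{polynomial-time} if a deterministic algorithm, given $I$ and $x$,
evaluates it at $x$ in time polynomial in $\size(I)+\size(x)$. For graded objects this
is required in each degree separately, and the polynomial may depend on the degree.

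A composition of a fixed number of polynomial-time maps is polynomial-time. We may also
replace the parameter by a polynomial-time function of another parameter. All groups
and simplicial sets that enter our algorithms are coded, with polynomial-time group
operations, face operators, and degeneracy operators.

\heading{Based groups.}
A \emph{based group} is the free Abelian group on a coded set. Its elements are stored
as lists of basis elements with coefficients in binary. A homomorphism of based groups
is polynomial-time as soon as it is so on basis elements. Based groups and
polynomial-time homomorphisms form an additive category $\cA$ with tensor products.
A based group is \emph{small} if its basis can be listed in time polynomial in
$\size(I)$.

\emph{Complexes, chain maps, chain homotopies, and splittings are always taken in
$\cA$.} In particular, $C\simeq D$ denotes a chain homotopy equivalence in which both
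maps and both homotopies are polynomial-time. Complexes vanish in negative degrees,
except for the shift in (F2) below. A complex is \emph{small} if all its groups are.

A \emph{reduction} of $D$ to $C$ consists of chain maps $f\colon D\to C$ and
$g\colon C\to D$ and a homotopy $h$ such that
\[
fg=\id,\qquad \id-gf=dh+hd,\qquad fh=0,\quad hg=0,\quad hh=0 .
\]
Two complexes are \emph{strongly equivalent} if some third complex has reductions to
both.

\begin{defn}[\cite{CKMVW}]
A complex has \emph{polynomial-time homology} if it is strongly equivalent to a small
complex. A simplicial set $X$ has polynomial-time homology if its normalized chain
complex $C_*(X)$ does.
\end{defn}

A finite simplicial complex, given by the list of its simplices, becomes a simplicial
set once its vertices are ordered. Then $C_*(X)$ is itself small.

\heading{Three standard facts.}
\begin{itemize}
\item[(F1)] The Smith normal form of an integer matrix, together with the unimodular
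transformations, is computable in polynomial time~\cite{KB}. So for a homomorphism of
small groups we can compute a basis of the kernel, a retraction onto the kernel, a
preimage of any element of the image, and an explicit decomposition of the cokernel
into cyclic groups.

\item[(F2)] For a chain map $g\colon A\to B$, the complex $\Cone(g)$ has the groups
$A_{q-1}\oplus B_q$ and the differential $d(a,b)=(-da,\,ga+db)$. The following hold
over every additive category~\cite[Ch.~I--II]{Verdier}. Replacing $A$ and $B$ by
homotopy equivalent complexes, and transporting $g$, does not change the homotopy type
of the cone. If $0\to A\to B\to Q\to0$ is a degreewise split exact sequence, then
$Q\simeq\Cone(A\to B)$, and $B$ is isomorphic to the cone of a chain map $Q[-1]\to A$,
where $Q[-1]_q=Q_{q+1}$.

\item[(F3)] Regard a simplicial object $S$ of $\cA$ as a complex $S_*$ with
$d=\sum_i(-1)^i\partial_i$. Let $\Z X$ be the free simplicial Abelian group on $X$, and
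let $S\otimes T$ be the degreewise tensor product. Then
\[
(\Z X)_*\simeq C_*(X)\qquad\text{and}\qquad (S\otimes T)_*\simeq S_*\otimes T_* .
\]
These are the normalization theorem and the Eilenberg--Zilber
theorem~\cite[VIII.6 and VIII.8]{ML}. The maps and homotopies in them are natural, so
in each degree they are given by fixed finite integer combinations of simplicial
operators. Hence they are polynomial-time. (A simplex $x$ is degenerate iff
$x=s_i\partial_ix$ for some $i$, which we can test.)
\end{itemize}

\subsection{Tame complexes}\label{s:tame}

\begin{defn}
A complex $C$ is \emph{$n$-tame} if $C\simeq C'$ for some complex $C'$ whose groups in
degrees at most $n$ are small. It is \emph{tame} if it is $n$-tame for all $n$.
\end{defn}

Every complex is $(-1)$-tame, which will start our inductions. We use the same words
for simplicial objects and simplicial sets, referring to their chain complexes. By
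(F3), normalization makes no difference.

\begin{lemma}\label{l:closure}
Let $n\ge 0$.
\begin{enumerate}
\item[\rm(a)] The cone of a chain map from an $(n-1)$-tame complex to an $n$-tame
complex is $n$-tame.
\item[\rm(b)] Let $0\to A\to B\to Q\to0$ be degreewise split. If $A$ is $(n-1)$-tame
and $B$ is $n$-tame, then $Q$ is $n$-tame. If $A$ and $Q$ are $n$-tame, then so is $B$.
\item[\rm(c)] If $A$ is $(n-1)$-tame, $D$ is tame, and $D_0=0$, then $A\otimes D$ is
$n$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) and (b), use (F2) to replace the two given complexes by ones that are small in
the stated degrees. The resulting cone is small in degrees at most $n$.

For (c), we may assume that the subcomplex $A_{<n}$, formed by the groups of degree
less than $n$, is small. Then $A_{<n}\otimes D$ is tame. The quotient of $A\otimes D$
by it vanishes in degrees at most $n$, because $D_0=0$. Now apply (b).
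\end{proof}

Call a complex \emph{fillable} if in each degree a polynomial-time map, not necessarily
additive, assigns to every cycle $z$ a chain $c$ with $dc=z$. A tame acyclic complex is
fillable: move the cycle to an equivalent complex that is small in the relevant
degrees, fill it there by (F1), move the filling back, and correct it by the homotopy.

\begin{lemma}\label{l:fill}
If a chain map $g\colon E\to C$ has a fillable cone, then $E$ and $C$ are strongly
equivalent.
\end{lemma}

\begin{proof}
A fillable complex has a contraction $h$, that is, a homotopy with $dh+hd=\id$. Indeed,
by induction on the degree, for a basis element $x$ let $hx$ be the filling of the
cycle $x-hdx$. After replacing $h$ by $hdh$ we also have $hh=0$.

Let $D$ be the mapping cylinder of $g$, with $D_q=E_{q-1}\oplus C_q\oplus E_q$ and
$d(a,c,b)=(-da,\,ga+dc,\,db-a)$. It contains $E$ and $C$ as degreewise split
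subcomplexes. The quotients are $\Cone(g)$ and $\Cone(-\id_E)$, and both are fillable.
Let $v\colon D\to Q$ be either quotient map, let $t$ be a degreewise section of $v$,
and let $h$ be a contraction of $Q$ with $hh=0$. Then $t'=dth+thd$ is a chain map with
$vt'=\id$. So $\id-t'v$, the inclusion, and $t'hv$ form a reduction of $D$ to $\ker v$.
\end{proof}

\begin{prop}\label{p:tame}
A complex has polynomial-time homology if and only if it is tame.
\end{prop}

\begin{proof}
A reduction is a homotopy equivalence, which gives one direction. Now let $C$ be tame.
We build a small complex $E$ and a chain map $g\colon E\to C$ degree by degree.

Suppose that $E_{<n}$ and $g$ on it have been built. The cone $K$ of $E_{<n}\to C$ is
$n$-tame by Lemma~\ref{l:closure}(a). Choose $K'$ small in degrees at most $n$, and an
equivalence $f\colon K\to K'$ with inverse $f'$ and $\id-f'f=dh+hd$. By (F1), compute a
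basis of the $n$-cycles of $K'$, and let $z_1,\dots,z_r$ be its image under $f'$. Given
an $n$-cycle $z$ of $K$, we expand $fz$ in this basis and obtain, in polynomial time,
\[
z=\sum_i a_iz_i+dhz .
\]
Write $z_i=(e_i,c_i)\in E_{n-1}\oplus C_n$. Let $E_n$ have the basis $x_1,\dots,x_r$,
and put $dx_i=-e_i$ and $gx_i=c_i$. Since $z_i$ is a cycle, $ddx_i=0$ and
$gdx_i=dgx_i$. In the enlarged cone we have $d(x_i,0)=z_i$, so $z$ is the boundary of
$\sum_ia_i(x_i,0)+hz$.

Neither this step nor the later ones change the cone in degrees at most $n$. Hence the
final cone is fillable, and Lemma~\ref{l:fill} applies.
\end{proof}

\section{Operations that preserve polynomial-time homology}

\subsection{Principal bundles}

\begin{defn}
Let $G$ be a simplicial Abelian group with $G_0=0$. A \emph{$G$-bundle} is a free
simplicial action of $G$ on a simplicial set $X$, with quotient map $p\colon X\to B$,
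together with maps $\sigma\colon B_q\to X_q$ and $\gamma\colon X_q\to G_q$ for all $q$
such that
\[
x=\sigma(p(x))+\gamma(x)\qquad\text{for all }x\in X_q .
\]
The action and the maps $p$, $\sigma$, $\gamma$ must be polynomial-time. The maps
$\sigma$ and $\gamma$ need not be simplicial.
\end{defn}

\begin{prop}\label{p:bundle}
Let $X\to B$ be a $G$-bundle with $G$ tame. Then $X$ is tame if and only if $B$ is tame.
\end{prop}

\begin{proof}
Let $J$ be the augmentation ideal of the simplicial group ring $\Z G$, with the basis
$\{[g]-[0]:g\ne0\}$ in each degree. We have $J_0=0$. Moreover, $J$ is isomorphic to the
quotient of $\Z G$ by the chains of a point, so it is tame by Lemma~\ref{l:closure}(b).
For $j\ge0$ put
\[
M^j=\Z X\otimes J^{\otimes j},\qquad N^j=(M^j)_G .
\]
Here tensor products are degreewise, $G$ acts diagonally, and the subscript denotes
degreewise coinvariants. Thus $M^0=\Z X$ and $N^0=\Z B$.

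\heading{The exact sequence.}
For every $G_q$-module $W$ we have an isomorphism, natural in $W$,
\begin{equation}\label{e:triv}
(\Z X_q\otimes W)_{G_q}\cong\Z B_q\otimes W,\qquad
x\otimes w\mapsto p(x)\otimes[-\gamma(x)]w ,
\end{equation}
with inverse $b\otimes w\mapsto\sigma(b)\otimes w$. It makes each $N^j_q$ a based group.
The simplicial operators of $N^j$ are polynomial-time: lift by $\sigma$, apply the
operator in $M^j$, and project by \eqref{e:triv}.

Tensor the sequence $0\to J\to\Z G\to\Z\to0$ with $M^j$ and take coinvariants. By
\eqref{e:triv}, the result in degree $q$ is the split sequence
$0\to J_q\to\Z G_q\to\Z\to0$ tensored with $\Z B_q\otimes J_q^{\otimes j}$. Its middle
term $(M^j\otimes\Z G)_G$ is simplicially isomorphic to $M^j$ through
$m\otimes[g]\mapsto[-g]m$, with inverse $m\mapsto m\otimes[0]$. All these maps are
polynomial-time, so we obtain a degreewise split exact sequence in $\cA$:
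\begin{equation}\label{e:key}
0\longrightarrow N^{j+1}\longrightarrow M^j\longrightarrow N^j\longrightarrow0 .
\end{equation}

\heading{Claim.} \emph{If $X$ is $(n-1)$-tame, then $N^1$ is $n$-tame.}

By (F3), $M^j_*\simeq M^{j-1}_*\otimes J_*$. So Lemma~\ref{l:closure}(c) shows that
$M^j$ is $n$-tame for every $j\ge1$. All the $N^j$ are $(-1)$-tame. If $0\le i\le n$ and
all the $N^j$ with $j\ge1$ are $(i-1)$-tame, then they are all $i$-tame, by
\eqref{e:key} and Lemma~\ref{l:closure}(b). Induction on $i$ proves the claim.

\heading{Conclusion.}
For $j=0$, the sequence \eqref{e:key} reads $0\to N^1\to\Z X\to\Z B\to0$. If $X$ is
tame, then $N^1$ is tame by the claim, and hence so is $B$. Conversely, let $B$ be
tame. If $X$ is $(n-1)$-tame, then $N^1$ is $n$-tame by the claim, and so $X$ is
$n$-tame by Lemma~\ref{l:closure}(b). By induction on $n$, $X$ is tame.
\end{proof}

\subsection{Eilenberg--MacLane spaces}\label{s:EM}

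We use the standard models~\cite[\S\S23--24]{May}. For an Abelian group $\pi$ and
$n\ge1$, they are the simplicial Abelian groups of normalized cochains and cocycles
\[
E(\pi,n)_q=C^n(\Delta^q;\pi),\qquad K(\pi,n)_q=Z^n(\Delta^q;\pi).
\]
A simplex is encoded by the list of its values on the $n$-faces of $\Delta^q$. Both
models have a single vertex. The first is contractible, and the second has $\pi$ in
degree $n$ as its only homotopy group. The coboundary
$\delta\colon E(\pi,n)\to K(\pi,n+1)$ is a Kan fibration with fiber $K(\pi,n)$.

A normalized cochain $\kappa\in C^n(X;\pi)$ defines a simplicial map
$\hat\kappa\colon X\to E(\pi,n)$ by $\hat\kappa(x)=x^*\kappa$, where a $q$-simplex $x$
is viewed as a map $\Delta^q\to X$. This map is polynomial-time if $\kappa$ is, and it
lands in $K(\pi,n)$ if $\kappa$ is a cocycle.

\heading{Bundles from cochains.}
The map $\delta$ is a $K(\pi,n)$-bundle. Indeed, set
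\[
\sigma(z)(i_0,\dots,i_n)=z(0,i_0,\dots,i_n),
\]
read as $0$ if $i_0=0$. The cocycle condition gives $\delta\sigma(z)=z$, and we take
$\gamma(c)=c-\sigma(\delta c)$.

\heading{Bundles from exact sequences.}
Let $0\to A'\to A\to A''\to0$ be an exact sequence of coded Abelian groups with
polynomial-time maps. Call it \emph{effective} if in polynomial time we can choose
preimages under $A\to A''$ and recover an element of $A'$ from its image in $A$.
Evaluation on the edges $(0,1),\dots,(0,q)$ identifies $K(A,1)_q$ with $A^q$. So for an
effective sequence, $K(A,1)\to K(A'',1)$ is a $K(A',1)$-bundle, with $\sigma$ and
$\gamma$ computed coordinatewise.

\subsection{Polynomial-time homology of $K(\pi,n)$}

Let $\pi=\Z^r\oplus\Z/m_1\oplus\dots\oplus\Z/m_s$. As in~\cite{CKMVW}, the parameter
consists of $r$ in unary and $m_1,\dots,m_s$ in binary. Elements of $\pi$ are tuples of
integers and residues, written in binary.

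\begin{theorem}\label{t:EM}
For every fixed $n\ge1$, the simplicial set $K(\pi,n)$ is tame.
\end{theorem}

\begin{proof}
The case $n=1$, $s=0$ is Lemma~\ref{l:binary} below. For $n=1$ and general $\pi$,
multiplication by $m_1,\dots,m_s$ gives an effective sequence
$0\to\Z^s\to\Z^{r+s}\to\pi\to0$, and Proposition~\ref{p:bundle} applies.

To pass from $n$ to $n+1$, apply Proposition~\ref{p:bundle} to the bundle $\delta$. We
need only check that $E(\pi,n)$ is tame. For a cochain $c$ on $\Delta^q$, let $hc$ be
the cochain on $\Delta^{q+1}$ that equals $c$ on the face opposite to the vertex $0$
and is zero elsewhere. For $q\ge1$ we have $\partial_0h=\id$ and
$\partial_{i+1}h=h\partial_i$, so $dh+hd=\id$ on $(\Z E(\pi,n))_q$. As there is only one
vertex, $(\Z E(\pi,n))_*$ is equivalent to $\Z$ placed in degree $0$.
\end{proof}

It remains to treat lattices. We begin with the \emph{unary lattice} $U=\Z^N$, in which
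both the parameter $N$ and the coordinates of all elements are written in unary, with a
sign.

\begin{lemma}\label{l:unary}
For the unary lattice $U$, the complex $C_*(K(U,1))$ is equivalent to a small complex.
\end{lemma}

\begin{proof}
We compare two free resolutions of $\Z$ over $\Z U$. The first is the standard
resolution $R_q=\Z[U^{q+1}]$. Its coinvariants are $(\Z K(U,1))_*$, and it is
contracted by $(u_0,\dots,u_q)\mapsto(0,u_0,\dots,u_q)$.

The second is the cellular chain complex $F$ of the tiling of $\R^N$ by unit cubes. A
cube is encoded by its lowest corner $u\in U$ and its set of directions. The
coinvariants of $F$ have rank $\binom Nq$ in degree $q$, so they form a small complex.
We have $F=\Lambda^{\otimes N}$, where $\Lambda$ is the chain complex of the line. Let
$\varepsilon$ and $\eta$ vanish on the edges of $\Lambda$ and send a vertex $a$ to the
vertex $0$ and to the edge path from $0$ to $a$, respectively. Then
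$d\eta+\eta d=\id-\varepsilon$, and so
\[
\sum_{i=1}^N\varepsilon^{\otimes(i-1)}\otimes\eta\otimes\id^{\otimes(N-i)}
\]
contracts $F$ onto the origin. It sends a cube with corner $u$ to a signed sum of at
most $\|u\|_1$ cubes, whose corners have norm at most $\|u\|_1$. Since $u$ is written
in unary, this contraction is polynomial-time.

Write $s$ for either contraction. The comparison of resolutions gives equivariant chain
maps $f\colon R\to F$ and $g\colon F\to R$. Each matches the two basis elements at the
origin in degree $0$. On a basis element $x$ of positive degree, normalized by $u_0=0$
or $u=0$, they are given by $fx=sfdx$ and $gx=sgdx$. In the same way,
$hx=s(x-gfx-hdx)$ defines an equivariant homotopy between $gf$ and $\id_R$, and there is
a symmetric formula on $F$. Translations are polynomial-time, and each degree adds a
fixed number of compositions. So all four maps are polynomial-time. Pass to
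coinvariants and use (F3).
\end{proof}

\begin{lemma}\label{l:binary}
Let $A=\Z^r$, with $r$ in unary and the coordinates in binary. Then $K(A,1)$ is tame.
\end{lemma}

\begin{proof}
We introduce an auxiliary parameter $L\ge0$, written in unary. Every integer has a
unique expansion
\[
a=x_0+2x_1+\dots+2^Lx_L,\qquad x_0,\dots,x_{L-1}\in\{0,1\},\quad x_L\in\Z .
\]
Let $A_L$ be the group $A$ with each coordinate encoded by $(x_0,\dots,x_L)$, where
$x_L$ is written in unary. The group operations of $A_L$ are polynomial-time, and $A_0$
is a unary lattice.

\heading{Digits and carries.}
Consider the sequence
\[
0\longrightarrow\Z^L\stackrel{\alpha}{\longrightarrow}\Z^{L+1}
\stackrel{\beta}{\longrightarrow}\Z\longrightarrow0,\qquad
\alpha(c)_j=2c_j-c_{j-1},\qquad \beta(x)=\sum_{j=0}^L2^jx_j ,
\]
where $c_{-1}=c_L=0$. Write the two lattices in unary, and write $\Z$ in the code just
described. We check that the sequence is exact and effective.

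Clearly $\beta\alpha=0$, and $\alpha$ is polynomial-time. So is $\beta$, because the top
digit $\lfloor\beta(x)/2^L\rfloor$ has absolute value at most $2\|x\|_\infty$. The code
of an integer is itself a preimage under $\beta$. Finally, if $\beta(x)=0$, then the
unique $c$ with $\alpha(c)=x$ is the vector of carries
\[
c_j=2^{-j-1}\sum_{i\le j}2^ix_i=-2^{-j-1}\sum_{i>j}2^ix_i .
\]
The second expression shows that $c_j$ is an integer. The first shows that
$|c_j|\le\|x\|_\infty$, so $c$ can be written down in unary in polynomial time.

The direct sum of $r$ copies is an effective sequence
$0\to\Z^{rL}\to\Z^{r(L+1)}\to A_L\to0$. By Lemma~\ref{l:unary} and
Proposition~\ref{p:bundle}, $K(A_L,1)$ is tame as a family with parameter $(r,L)$.

\heading{Choosing $L$.}
Lemma~\ref{l:unary} gives a small complex $E$, depending only on $r$, and an
equivalence $E\to C_*(K(A_0,1))$. The changes of code $A_0\to A_L$ and $A_0\to A$ are
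polynomial-time, so we get chain maps
\[
g_L\colon E\to C_*(K(A_L,1)),\qquad g\colon E\to C_*(K(A,1)).
\]
Their cones are one and the same acyclic complex, in different codes. The complex
$\Cone(g_L)$ is tame by Lemma~\ref{l:closure}(a), and hence it is fillable.

Given a cycle $z$ of $\Cone(g)$, set $L=\size(z)$. Every coordinate occurring in $z$
has absolute value less than $2^L$, so its top digit is $0$ or $-1$. We can therefore
rewrite $z$ as a cycle of $\Cone(g_L)$, fill it there, and convert the filling back to
binary, all in time polynomial in $r+\size(z)$. Thus $\Cone(g)$ is fillable, and
$C_*(K(A,1))\simeq E$ by Lemma~\ref{l:fill}.
\end{proof}

\subsection{Pullbacks}

\begin{corol}\label{c:pullback}
Fix $n\ge1$. Let $P$ be a tame simplicial set, let the description of $\pi$ be
computable from its parameter in polynomial time, and let
$\kk\colon P\to K(\pi,n+1)$ be a polynomial-time simplicial map. Then the pullback
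\[
\{(x,c)\in P\times E(\pi,n):\kk(x)=\delta c\}
\]
is tame.
\end{corol}

\begin{proof}
It is a $K(\pi,n)$-bundle over $P$. The section is $x\mapsto(x,\sigma(\kk(x)))$ and the
fiber coordinate is $(x,c)\mapsto\gamma(c)$, with $\sigma$ and $\gamma$ as in
Section~\ref{s:EM}. Apply Theorem~\ref{t:EM} and Proposition~\ref{p:bundle}.
\end{proof}

\section{Postnikov systems}\label{s:post}

A \emph{Postnikov system} of $Y$ consists of simplicial sets $P_n$, simplicial maps
$\varphi_n\colon Y\to P_n$, groups $\pi_n\cong\pi_n(Y)$, and simplicial maps
$\kk_{n-1}\colon P_{n-1}\to K(\pi_n,n+1)$, with the following properties.
\begin{enumerate}
\item[(i)] $P_0$ is a point. For $n\ge1$, the stage $P_n$ is the pullback of
$\delta\colon E(\pi_n,n)\to K(\pi_n,n+1)$ along $\kk_{n-1}$, and its projection
$p_n\colon P_n\to P_{n-1}$ satisfies $p_n\varphi_n=\varphi_{n-1}$.
\item[(ii)] $\varphi_n$ induces isomorphisms $\pi_i(Y)\to\pi_i(P_n)$ for $i\le n$, and
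$\pi_i(P_n)=0$ for $i>n$.
\end{enumerate}

The next theorem is \cite[Theorem~4.1]{CKMVW}. It includes Theorem~\ref{t:pi}.

\begin{theorem}[Precise form of Theorem~\ref{t:informal}]\label{t:post}
Fix $k\ge2$. Let $Y=Y(I)$ be a simplicial set with polynomial-time homology that is
$1$-connected, or more generally simple. Then $Y$ has a Postnikov system such that, for
all $n\le k$, a decomposition of $\pi_n$ into cyclic groups is computable from $I$ in
polynomial time, $P_n$ has polynomial-time homology, and the maps $\varphi_n$ and
$\kk_{n-1}$ are polynomial-time.
\end{theorem}

\subsection{The algorithm}

Start with the constant map $\varphi_0$ to the point $P_0$. For $n\ge1$, suppose that we
have a tame $P=P_{n-1}$ and a polynomial-time map $\varphi=\varphi_{n-1}$ satisfying (ii).

\begin{enumerate}
\item The cone $M$ of $\varphi_*\colon C_*(Y)\to C_*(P)$ is tame by
Lemma~\ref{l:closure}(a). Take an equivalence $f\colon M\to M'$ with $M'$ small in
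degrees at most $n+2$.

\item By (F1), compute a direct sum $\pi=\pi_n$ of cyclic groups with an isomorphism
$H_{n+1}(M')\cong\pi$, and a retraction of $M'_{n+1}$ onto its subgroup of cycles.
Composing $f$, the retraction, and the passage to homology gives a polynomial-time
homomorphism
\[
\rho\colon M_{n+1}=C_n(Y)\oplus C_{n+1}(P)\longrightarrow\pi .
\]
It vanishes on boundaries and induces an isomorphism $H_{n+1}(M)\to\pi$.

\item Write $\rho(y,x)=\lambda(y)+\kappa(x)$. The equation $\rho d=0$ says that
$\delta\kappa=0$ and $\delta\lambda=\varphi^*\kappa$. Hence $\hat\kappa$ maps $P$ to
$K(\pi,n+1)$, and $\delta\hat\lambda=\hat\kappa\varphi$. Put $\kk_{n-1}=\hat\kappa$, let
$P_n$ be the pullback in (i), and put $\varphi_n=(\varphi,\hat\lambda)\colon Y\to P_n$.
\end{enumerate}

The new maps are polynomial-time. The stage $P_n$ is tame by
Corollary~\ref{c:pullback}, so it has polynomial-time homology by
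Proposition~\ref{p:tame}. There are only $k$ rounds. All choices are made by
deterministic algorithms from $I$, so different evaluations refer to the same system.

\subsection{Correctness}

We must show that $\pi\cong\pi_n(Y)$ and that $\varphi_n$ satisfies (ii). Write
$E=E(\pi,n)$ and $K=K(\pi,n+1)$. We have a commutative diagram whose right square is a
pullback and whose top row composes to $\hat\lambda$:
\[
\xymatrix{
Y\ar[r]^{\varphi_n}\ar[d]_{\varphi}&P_n\ar[r]\ar[d]^{p_n}&E\ar[d]^{\delta}\\
P\ar@{=}[r]&P\ar[r]^{\hat\kappa}&K .}
\]
For a simplicial map $u$, let $\pi_i(u)$ and $H_i(u)$ be the groups of its mapping
cylinder relative to its domain. There is a natural isomorphism
$H_i(u)\cong H_i(\Cone(u_*))$. We use the relative Hurewicz
theorem~\cite[Theorem~4.37]{Hatcher} in the following form. If $u$ is a map of connected
spaces, $\pi_i(u)=0$ for $i\le n$, and the fundamental group of the domain acts
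trivially on $\pi_{n+1}(u)$, then the Hurewicz map $\pi_{n+1}(u)\to H_{n+1}(u)$ is an
isomorphism.

\heading{The group $\pi$.}
By (ii) for $\varphi$, we have $\pi_i(\varphi)=0$ for $i\le n$, and the boundary map
$\pi_{n+1}(\varphi)\to\pi_n(Y)$ is an isomorphism. It respects the action of $\pi_1(Y)$,
which is therefore trivial on $\pi_{n+1}(\varphi)$. Thus
\[
\pi_n(Y)\cong\pi_{n+1}(\varphi)\cong H_{n+1}(\varphi)\cong\pi .
\]
Since $E$ is contractible, the Hurewicz theorem also gives
$H_{n+1}(\delta)\cong\pi_{n+1}(\delta)\cong\pi$.

\heading{The map $\varphi_n$.}
The fibration $p_n$ has fiber $K(\pi,n)$. Its long exact sequence shows that
$\pi_i(P_n)=0$ for $i>n$, and that $p_n$, and hence $\varphi_n$, induces isomorphisms in
degrees $i<n$. Only degree $n$ is left.

An $n$-simplex of $E$, or an $(n+1)$-simplex of $K$, is a cochain with a single value.
Reading off this value defines a homomorphism
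$\ev\colon C_n(E)\oplus C_{n+1}(K)\to\pi$. By the definition of the coboundary, $\ev$
vanishes on the boundaries of $\Cone(\delta_*)$. By construction,
$\ev\circ(\hat\lambda_*\oplus\hat\kappa_*)=\rho$. So the composition
\[
H_{n+1}(\varphi)\longrightarrow H_{n+1}(\delta)\stackrel{\ev}{\longrightarrow}\pi
\]
is an isomorphism. The second arrow is then a surjection between isomorphic finitely
generated Abelian groups, so it is an isomorphism, and the first arrow is one too. By
the naturality of the Hurewicz map, the composition
\[
\pi_{n+1}(\varphi)\longrightarrow\pi_{n+1}(p_n)\longrightarrow\pi_{n+1}(\delta)
\]
is an isomorphism. Here the second arrow is an isomorphism because $p_n$ is a pullback
of the fibration $\delta$: both groups are the $n$th homotopy group of the common fiber.
Hence the first arrow is an isomorphism. Finally, $\pi_{n+1}(P)=\pi_n(P)=0$, so the
boundary maps identify the first arrow with
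$(\varphi_n)_*\colon\pi_n(Y)\to\pi_n(P_n)$. This proves (ii), and with it
Theorems~\ref{t:post}, \ref{t:informal}, and~\ref{t:pi}.\qed

\end{document}
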